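# Weak survival of the degree-normalized contact process on every tree of minimum degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the contact process in which an infected vertex recovers at rate 1 and splits a total infection rate $\lambda$ equally among its neighbours. Su proved that it has a weak survival phase on almost every augmented Galton–Watson tree whose offspring numbers are at least 4. We replace 4 by 2, which is best possible, and we remove the randomness: every tree of minimum degree three has a weak survival phase. We also obtain such a phase for Galton–Watson trees with leaves and vertices of degree two, including Poisson trees of mean at least $4.5$.

## 1. Introduction

Let $T$ be an infinite, locally finite tree. In the *degree-normalized contact process*, an infected vertex $v$ recovers at rate 1 and infects each neighbour at rate
$$r_v=\lambda/\deg v .$$
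We use the usual graphical construction with Poisson recovery marks and infection arrows, and start from one infected vertex. The process is dominated by a rate-$\lambda$ Yule process, so it does not explode.

The process *survives globally* if, with positive probability, it never dies out. It *survives locally* if, with positive probability, the initial vertex is infected at arbitrarily large times. Neither property depends on the initial vertex. Let $\lambda_g(T)\le\lambda_\ell(T)$ be the two critical values. There is a *weak survival phase* if $\lambda_g<\lambda_\ell$.

For a Galton–Watson tree, let $X$ be the offspring variable and $h_{\min}$ the least value in its support. The *augmented* tree has one extra independent subtree attached to the root.

### Previous results

The best result I know for this model is due to Su [7, Theorem 4.2]: if $h_{\min}\ge4$, then $\lambda_g<\lambda_\ell$ on almost every augmented Galton–Watson tree. His Propositions 4.3 and 4.4 also cover some laws with $h_{\min}\in\{2,3\}$ whose typical offspring number is large. For $h_{\min}=1$ his lower bound on $\lambda_\ell$ is 1, which cannot separate the thresholds.

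On a regular tree, the model is the classical contact process with a rescaled rate. There the weak survival phase was established by Pemantle [5] for degree at least 4 and by Liggett [3] for degree 3; Stacey [6] gave another proof. For the 3-regular tree, Liggett bounded the global threshold by $0.605$ per edge, that is, $\lambda_g\le1.815$.

Later work, such as [1], treats other degree-dependent rates for small $\lambda$. It does not compare the two thresholds of the present model.

### New results

Put $\lambda_0=675/392=1.72193\ldots$

**Theorem 1.** On every infinite, locally finite tree, the process does not survive locally at $\lambda=1.725$. In particular, $\lambda_\ell\ge1.725$.

**Theorem 2.** Let $T$ be an infinite, locally finite tree in which all vertices, with at most one exception, have degree at least 3. Then
$$\lambda_g(T)\le\lambda_0<1.725\le\lambda_\ell(T).$$
In particular, if $h_{\min}\ge2$, every realization of the ordinary or augmented Galton–Watson tree has a weak survival phase.

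No symmetry, stationarity or upper bound on the degrees is assumed. As a condition on $h_{\min}$ alone, $h_{\min}\ge2$ is optimal: for $X\equiv1$ the augmented tree is $\mathbb Z$, where the two thresholds are well known to coincide. Nevertheless, many laws with $h_{\min}\in\{0,1\}$ do have a weak survival phase.

**Theorem 3.** Suppose that
$$\text{(a)}\quad \mathbb P(X\le1)\le\frac1{5000}\qquad\text{or}\qquad\text{(b)}\quad \mathbb E\,\frac{1.725\,X}{X+2.725}>1 .$$
Then, almost surely on the event that the ordinary or augmented Galton–Watson tree is infinite, $\lambda_g<1.725\le\lambda_\ell$. Condition (b) holds for every Poisson law of mean at least $4.5$.

Theorem 2 also improves Liggett's bound for the classical process on the 3-regular tree from $0.605$ to $225/392<0.574$. I do not determine whether every supercritical offspring law with $h_{\min}\le1$ has a weak survival phase.

### Methods

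Theorem 1 is proved by induction from the leaves, using balance equations for the occupation times of patterns on at most three vertices. This is a dual form of the weight-function method of [3, 5, 7], arranged so that only one degree must be considered at a time.

For global survival we use a capacity of the infected set as a Lyapunov function, in place of the local pattern counts of [3, 5]. Related ideas are Lyons's use of capacity for percolation on trees [4] and Griffeath's use of weighted particles [2].

## 2. No local survival at $\lambda=1.725$

Throughout this section $\lambda=1.725$, so $\lambda/3=0.575$ and $\lambda/2=0.8625$.

### 2.1. A numerical lemma

Define
$$m(\omega)=1.96+1.57\,\omega,\qquad \tau_D=\min(1,3/D),\qquad \phi_D=\frac{15+\tau_D}{16}.$$
For an integer $D\ge1$ and $\omega\in\{0,\lambda/2\}$, put
$$r=\frac\lambda D,\qquad h=\frac r{m(r)},\qquad c=\frac{0.575\,r}{7.15+5.15\,r}\cdot\frac{1+2r-(D-2)h}{2+r},$$
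$$M=\frac{m(\omega)}{\phi_D},\qquad Q=\frac{r(2M-\omega)}{2+r+\omega+Mr},\qquad \kappa=\frac{\omega+Mr}{2+r+\omega+Mr}.$$
Note that $0<\kappa<1$. Also $c>0$, because $Dh\le\lambda/1.96<1$.

**Lemma 4.** For every $D\ge1$ and both values of $\omega$,
$$\Gamma:=Q+(D-1)\bigl(h-\min(h/16,\ \kappa c)\bigr)\le1 .$$

*Proof.* For $D\le8$, substitute into the definitions. In the table, $h$, $Q$ and $\Gamma$ are upper bounds, while $c$ and $\kappa$ are lower bounds. The subscripts 0 and 1 refer to $\omega=0$ and $\omega=\lambda/2$. Each bound on $\Gamma$ follows from the rounded entries in its row.

| $D$ | $h$ | $c$ | $Q_0$ | $\kappa_0$ | $\Gamma_0$ | $Q_1$ | $\kappa_1$ | $\Gamma_1$ |
|---|---|---|---|---|---|---|---|---|
| 1 | – | – | .9516 | – | .9516 | .9653 | – | .9653 |
| 2 | .26025 | .0407 | .7426 | .371 | .9878 | .7554 | .565 | .9994 |
| 3 | .20086 | .0247 | .6089 | .304 | .9957 | .6205 | .518 | .9972 |
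| 4 | .16354 | .0167 | .5220 | .260 | .9996 | .5336 | .487 | .9999 |
| 5 | .13791 | .0120 | .4565 | .228 | .9972 | .4676 | .464 | .9970 |
| 6 | .11923 | .0091 | .4055 | .202 | .9925 | .4159 | .446 | .9918 |
| 7 | .10501 | .0072 | .3647 | .182 | .9869 | .3745 | .432 | .9859 |
| 8 | .09381 | .0058 | .3313 | .165 | .9813 | .3406 | .420 | .9803 |

Now let $D\ge9$. The expression
$$Q=\frac{\lambda(2M-\omega)}{(2+\omega)D+\lambda(1+M)}$$
increases with $M$, and $M\le\frac{16}{15}m(\omega)$. For both values of $\omega$, this gives $Q\le3.75/(D+2.66)$. Moreover,
$$1-(D-1)h=\frac{0.235D+4.43325}{1.96D+2.70825}.$$
Hence $Q+(D-1)h\le1$ provided that
$$0.235D^2-2.29165D+1.6365\ge0 .$$
This polynomial exceeds $0.04$ at $D=9$ and is increasing for $D\ge9$. ∎

### 2.2. Balance equations

Root $T$ at the initially infected vertex $o$. Restrict the process to a finite ball around $o$, keeping the rates $r_v$ given by the degrees in $T$. Until the end of the proof of Proposition 5, children and neighbours are taken inside this ball.

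Let $\eta_v$ be the indicator that $v$ is infected. For a function $\varphi$ of the configuration that vanishes on the empty configuration, write
$$\langle\varphi\rangle=\mathbb E\int_0^\infty\varphi(\eta(t))\,dt .$$
This is finite, since the finite chain dies out in finite mean time.

Put $x_v=\langle\eta_v\rangle>0$. If $v\ne o$ has parent $w$, put
$$\alpha_v=r_w\langle\eta_w(1-\eta_v)\rangle,\qquad \beta_v=r_v\langle\eta_v(1-\eta_w)\rangle,\qquad z_v=\langle\eta_w\eta_v\rangle,$$
$$y_v=\Bigl\langle\eta_v(1-\eta_w)\sum_{u\sim w,\ u\ne v}r_u\eta_u\Bigr\rangle .$$
Thus $\alpha_v$ and $\beta_v$ are the expected numbers of infections down and up the edge $wv$. For each child $j$ of such a vertex $v$, put
$$s_j=\langle\eta_w(1-\eta_v)\eta_j\rangle,\qquad t_j=\langle\eta_w\eta_v\eta_j\rangle .$$
Finally, let $\sigma_v=\sum_jr_js_j$. Sums over $j$ run over the children of the vertex under consideration.

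The definitions give
$$\alpha_v+r_wz_v=r_wx_w,\qquad \beta_v+r_vz_v=r_vx_v. \tag{1}$$

If a set of configurations contains neither $\{o\}$ nor $\varnothing$, its expected numbers of entrances and exits are equal. Applying this to $\{\eta_v=1\}$ and to $\{\eta_w=\eta_v=1\}$ gives
$$x_v=\alpha_v+\sum_j\beta_j, \tag{2}$$
$$2z_v=\alpha_v+\beta_v+\sigma_v+y_v. \tag{3}$$
At the root, (2) is replaced by $x_o=1+\sum_j\beta_j$.

The set $\{(\eta_w,\eta_v,\eta_j)=(1,0,1)\}$ is entered whenever $v$ recovers from the pattern $(1,1,1)$. It is left when $w$ or $j$ recovers, or when $v$ is infected. The expected number of exits in which $v$ is infected by a neighbour other than $j$ is at most $y_j$. Therefore
$$t_j\le(2+r_j)s_j+y_j. \tag{4}$$
For the set $\{\eta_w=\eta_j=1\}$, counting only the entrances caused by $v$ gives
$$2(s_j+t_j)\ge r_v(z_v-t_j)+r_v(z_j-t_j). \tag{5}$$

Define
$$\hat\beta_v=\beta_v+\frac{r_vy_v}{2+r_v},\qquad \hat s_j=s_j+\frac{y_j}{2+r_j}.$$
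Then (4) and (5) imply
$$\bigl(2+(2+2r_v)(2+r_j)\bigr)\hat s_j\ge r_v(z_v+z_j). \tag{6}$$

### 2.3. The induction

**Proposition 5.** For every $v\ne o$ in the ball and every $\omega\in[0,\lambda/2]$,
$$m(\omega)\hat\beta_v\le\phi_{\deg v}\,(\alpha_v+\omega z_v). \tag{7}$$

*Proof.* Assume that (7) holds for all children of $v$; this is vacuous if there are none. Since (7) is affine in $\omega$, it suffices to treat $\omega\in\{0,\lambda/2\}$. Use the notation of §2.1 with $D=\deg v$, so that $r=r_v$. Relations (1)–(7) are homogeneous, so we divide all quantities by $x_v$ and assume $x_v=1$.

*Step 1: the contribution of a child.* Let $j$ be a child of $v$, and let $e$ be its degree in $T$. Since $v$ has a parent and a child, $r\le\lambda/2$. Apply (7) to $j$ with parameter $r$. By (1), $\alpha_j+rz_j=r$, so
$$\beta_j\le\hat\beta_j\le\phi_eh\le h. \tag{8}$$

By (1) and (3),
$$(2+r)z_v\ge r+\alpha_v,\qquad (2+r)z_j\ge r+\beta_j .$$
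By (2) and (8), $\alpha_v+\beta_j\ge1-(D-2)h$. Hence
$$z_v+z_j\ge\frac{1+2r-(D-2)h}{2+r}.$$

The function $\rho\mapsto\rho/(2+(2+2r)(2+\rho))$ is increasing and concave, and it vanishes at 0. Since $r_j\ge0.575\,\tau_e$, its value at $r_j$ is at least $\tau_e$ times its value at $0.575$. Thus (6) gives
$$r_j\hat s_j\ge\tau_ec .$$
Using this bound, (8) and $\kappa\le1$, we obtain
$$\beta_j-\kappa r_js_j\le\hat\beta_j-\kappa r_j\hat s_j\le h-(1-\tau_e)\frac h{16}-\tau_e\kappa c\le h-\min(h/16,\kappa c).$$

*Step 2: summing over the children.* The last bound is positive, and $v$ has at most $D-1$ children. By (2) and Lemma 4,
$$\alpha_v+\kappa\sigma_v=1-\sum_j(\beta_j-\kappa r_js_j)\ge Q. \tag{9}$$

Put $\zeta=(\alpha_v+r+\sigma_v)/(2+r)$. By (1) and (3), $z_v=\zeta+y_v/(2+r)$. Consequently
$$\zeta\le z_v,\qquad \hat\beta_v=r(1-\zeta).$$
Expanding and using (9),
$$(2+r)\bigl[\alpha_v+\omega\zeta-Mr(1-\zeta)\bigr]=(2+r+\omega+Mr)(\alpha_v+\kappa\sigma_v-Q)\ge0 .$$
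Hence $M\hat\beta_v\le\alpha_v+\omega z_v$, which is (7). ∎

**Proof of Theorem 1.** Apply (7) with $\omega=0$ to the children of $o$. Since $\alpha_j\le r_ox_o$,
$$x_o=1+\sum_j\beta_j\le1+\frac1{1.96}\sum_j\alpha_j\le1+\frac{1.725}{1.96}\,x_o .$$
So $x_o<9$, whatever the radius of the ball. Let the radius tend to infinity. By monotone convergence in the graphical construction, the expected total time for which $o$ is infected in $T$ is at most 9.

This expectation equals the expected number of recoveries of $o$. Almost surely, therefore, $o$ has finitely many infected periods, each of finite length. ∎

## 3. Global survival

### 3.1. A capacity

Let $d$ be the graph distance on $T$, and put $K(x,y)=2^{-d(x,y)}$. For disjoint finite vertex sets $A$ and $Z$, define
$$J_Z(p)=2\sum_xp_x-\sum_{x,y}K(x,y)p_xp_y-\sum_{x\notin Z}p_x^2,$$
$$f(A,Z)=\max\{J_Z(p):\ p\ge0,\ \operatorname{supp}p\subseteq A\cup Z\}.$$
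The maximum exists because $J_Z(p)\le\sum_x(2p_x-p_x^2)$. In the application, $A$ consists of infected vertices and $Z$ of vertices that cannot be infected.

Setting one coordinate $p_x$ to zero lowers $J_Z$ by at most $2p_x-p_x^2\le1$. Therefore adding one new vertex to $A$ or to $Z$ increases $f$ by an amount in $[0,1]$. In particular,
$$f(\varnothing,Z)\le|Z|. \tag{10}$$

Call $(A,Z)$ *reduced* if some maximizer is strictly positive on $A$. Any pair can be reduced without changing $f$: choose a maximizer and delete from $A$ the vertices where it vanishes.

For $u\notin A\cup Z$, put $g_u=f(A\cup\{u\},Z)-f(A,Z)$. For $u\in A\cup Z$, put $g_u=0$. The total loss from recoveries, and the total gain from infections per unit of $\lambda$, are
$$L=\sum_{v\in A}\bigl(f(A,Z)-f(A\setminus\{v\},Z)\bigr),\qquad G=\sum_{v\in A}\frac1{\deg v}\sum_{u\sim v}g_u .$$
For $u\sim v$, the *branch from $v$ through $u$* is the component of $T\setminus\{v\}$ containing $u$.

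**Proposition 6.** Suppose that $(A,Z)$ is reduced and that every vertex of $A$ has degree at least 3.

1. We have $L\le\lambda_0G$.
2. If $v\in A$, $u\sim v$, and the branch from $v$ through $u$ is disjoint from $A\cup Z$, then
$$g_u\ge\tfrac18,\qquad f(A,Z\cup\{u\})-f(A,Z)\ge\tfrac14 .$$

*Proof.* Let $p$ be a maximizer that is positive on $A$, and put
$$V_x=1-\sum_yK(x,y)p_y .$$
For any finitely supported $q$,
$$J_Z(p+q)-J_Z(p)=2\sum_xq_x\bigl(V_x-p_x\mathbf 1_{x\notin Z}\bigr)-\sum_{x,y}K(x,y)q_xq_y-\sum_{x\notin Z}q_x^2. \tag{11}$$
Optimality gives
$$V_v=p_v\quad(v\in A),\qquad V_z\le0\quad(z\in Z). \tag{12}$$
Since $V_v\le1-p_v$, we have $p_v\le1/2$ on $A$. Let $k_v$ be the number of neighbours of $v$ in $A$.

*Step 1: recoveries.* Let $v\in A$. Set its coordinate to zero, and make the following further change.

- If $k_v=0$, do nothing.
- If $k_v=1$, add $p_v/4$ at its neighbour in $A$.
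- If $k_v\ge2$, add $2p_v/9$ at each of two of its neighbours in $A$.

The linear term in (11) vanishes by (12). Evaluating the quadratic terms gives
$$L\le\sum_{v\in A}a_vp_v^2,\qquad a_v=\begin{cases}2,&k_v=0,\\ 15/8,&k_v=1,\\ 16/9,&k_v\ge2.\end{cases} \tag{13}$$

*Step 2: the values of $V$ next to an infected vertex.* Fix $v\in A$. By (12), $\sum_yK(v,y)p_y=1-p_v$. Put
$$V_*=\frac{1+p_v}2,\qquad e_u=V_*-V_u\quad(u\sim v).$$
Then
$$e_u=\sum_y\bigl(K(u,y)-\tfrac12K(v,y)\bigr)p_y .$$
The bracket equals $\frac32K(v,y)$ if $y$ lies in the branch from $v$ through $u$, and it is zero otherwise. Hence $e_u\ge0$ and $\sum_{u\sim v}e_u=\frac32(1-2p_v)$. This yields
$$3V_*-\sum_{u\sim v}e_u=\frac92\,p_v, \tag{14}$$
whatever the degree of $v$.

In the situation of part 2, $e_u=0$, so $V_u=V_*\ge1/2$. Adding mass $t$ at $u$ increases the objective by $2tV_u-2t^2$ if $u$ joins $A$, and by $2tV_u-t^2$ if $u$ joins $Z$. Taking $t=1/4$ and $t=1/2$, respectively, proves part 2.

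*Step 3: infections.* Keep $v$ fixed and write $D=\deg v$. Put $\theta_v=7/4$ if $k_v\le1$, and $\theta_v=5/2$ if $k_v\ge2$. Define the affine function
$$\psi(s)=2\theta_vp_vs-\theta_v^2p_v^2 .$$

For a neighbour $u\notin A\cup Z$, use (11) with
$$q=t\bigl(\mathbf 1_u-\tfrac14\mathbf 1_v\bigr),\qquad t=\tfrac8{15}\theta_vp_v .$$
This is admissible because $t/4\le p_v/3$. It gives
$$g_u\ge2tV_u-\tfrac{15}8t^2=\tfrac8{15}\psi(V_u).$$
The same bound holds for a neighbour $u\in Z$, since then $g_u=0$ and $V_u\le0$.

Write
$$\sum_{u\sim v,\ u\notin A}\psi(V_u)=D\psi(V_*)-B,\qquad B=k_v\psi(V_*)+2\theta_vp_v\sum_{u\sim v,\ u\notin A}e_u .$$
Since $p_v\le1/2$, we have $\psi(V_*)=\theta_vp_v(1+p_v-\theta_vp_v)\ge0$, and so $B\ge0$. As $D\ge3$, it follows that
$$
\begin{aligned}
\frac3D\sum_{u\sim v,\ u\notin A}\psi(V_u)&\ge3\psi(V_*)-B\\
&=2\theta_vp_v\Bigl((3-k_v)V_*-\sum_{u\sim v,\ u\notin A}e_u\Bigr)-(3-k_v)\theta_v^2p_v^2\\
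&=2\theta_vp_v\Bigl(\frac92p_v-\sum_{u\sim v,\ u\in A}p_u\Bigr)-(3-k_v)\theta_v^2p_v^2 .
\end{aligned}
$$
The last line uses (14) and the identity $V_*-e_u=p_u$ for $u\in A$. Summing over $v\in A$ gives $G\ge\frac8{45}S$, where
$$S=\sum_{v\in A}\bigl(9\theta_v-(3-k_v)\theta_v^2\bigr)p_v^2-2\sum_{\{u,v\}\subseteq A,\ u\sim v}(\theta_u+\theta_v)p_up_v .$$

*Step 4: comparing the quadratic forms.* Put $b_v=7/2$ if $k_v\le1$, and $b_v=289/56$ if $k_v\ge2$. For each of the three possible types of edge, $(\theta_u+\theta_v)^2\le b_ub_v$. Therefore
$$2(\theta_u+\theta_v)p_up_v\le b_up_u^2+b_vp_v^2 .$$
After applying this on every edge inside $A$, the coefficient of $p_v^2$ is $9\theta_v-(3-k_v)\theta_v^2-k_vb_v$. It equals
$$
\begin{cases}
\dfrac{105}{16}\ \ge\ \dfrac{49}{15}\cdot2,&k_v=0,\\[2mm]
\dfrac{49}8\ =\ \dfrac{49}{15}\cdot\dfrac{15}8,&k_v=1,\\[2mm]
\dfrac{15}4+\dfrac{61}{56}k_v\ \ge\ \dfrac{83}{14}\ \ge\ \dfrac{49}{15}\cdot\dfrac{16}9,&k_v\ge2 .
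\end{cases}
$$
By (13), $S\ge\frac{49}{15}L$. Hence $G\ge\frac8{45}\cdot\frac{49}{15}L=L/\lambda_0$. ∎

### 3.2. Survival with random obstacles

**Proposition 7.** Let $o$ and $v_0$ be neighbours in a locally finite tree in which every vertex other than $o$ has degree at least 3. Declare $o$ closed and $v_0$ open. Declare every other vertex closed independently with probability $\varepsilon\in[0,1/7)$, and open otherwise. Suppress all infections of closed vertices, leaving the other rates unchanged.

If $\lambda(1-7\varepsilon)>\lambda_0$, then the process started from $v_0$ survives with positive probability, averaged over the closed set.

*Proof.* We follow a subset $A$ of the infected vertices and reveal the status of a vertex only when it is needed. Let $Z$ be the set of vertices revealed to be closed. Initially $A=\{v_0\}$, $Z=\{o\}$, and only $o$ and $v_0$ are revealed. The updates are as follows.

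- At a recovery mark at $v\in A$, remove $v$ from $A$.
- At an arrow from $v\in A$ to $u$, reveal $u$ if necessary. Put $u$ in $A$ if it is open, and in $Z$ if it is closed.
- After either update, reduce $(A,Z)$ by a fixed rule.

The set $A$ is always contained in the infected set. The revealed set is connected and contains $A\cup Z$. So if $u$ is an unrevealed neighbour of $v\in A$, the branch from $v$ through $u$ is disjoint from $A\cup Z$. Conditionally on the history of this exploration, such a vertex $u$ is closed with probability $\varepsilon$.

Put $F=f(A,Z)-|Z|$. Initially $F\ge1/8$, as the choice $p_o=1$, $p_{v_0}=1/4$ shows. By (10), $F\le0$ whenever $A$ is empty. In particular, the initial pair is reduced. Every increment of $F$ lies in $[-1,1]$.

Choose $\delta\in(0,1)$ so small that
$$\gamma:=(1-\varepsilon)(1-\delta)-6\varepsilon(1+\delta)\qquad\text{satisfies}\qquad \lambda\gamma\ge(1+\delta)\lambda_0 .$$
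For $|x|\le1$,
$$e^{-\delta x}-1\le\delta H(x),\qquad\text{where }H(x)=-x+\delta|x| .$$
We sum the conditional mean of $H(\Delta F)$ over the possible next events, weighted by their rates.

Recoveries contribute $(1+\delta)L$. An arrow to a revealed vertex $u$ has
$$H(\Delta F)=-(1-\delta)g_u\le-\gamma g_u .$$

Now consider an arrow to an unrevealed vertex $u$. If $u$ is open, then $\Delta F=g_u$, and $g_u\ge1/8$ by part 2 of Proposition 6. If $u$ is closed, the same part gives $0\ge\Delta F\ge-3/4\ge-6g_u$. So the conditional mean of $H(\Delta F)$ is again at most $-\gamma g_u$.

By part 1 of Proposition 6, the total is at most
$$(1+\delta)L-\lambda\gamma G\le0 .$$
Thus $e^{-\delta F}$, observed at successive updates and stopped when $A$ becomes empty, is a nonnegative supermartingale. It starts at a value at most $e^{-\delta/8}$, and it is at least 1 if $A$ becomes empty. Hence
$$\mathbb P(A\text{ ever becomes empty})\le e^{-\delta/8}<1 .\qquad ∎$$

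**Proof of Theorem 2.** Let $o$ be the exceptional vertex, or any vertex if there is no exception. Proposition 7 with $\varepsilon=0$ shows that, for every $\lambda>\lambda_0$, the process survives even when infections of $o$ are suppressed. So $\lambda_g\le\lambda_0$. The bound on $\lambda_\ell$ is Theorem 1. ∎

## 4. Galton–Watson trees with small offspring numbers

**Proof of Theorem 3.** By Theorem 1, it suffices to find $\lambda<1.725$ at which the process survives globally on almost every infinite realization.

Call a non-root vertex $v$ *good* if the process started at $v$, and restricted to $v$ and its descendants, survives with positive probability. The rates are still those given by the degrees in the whole tree. Goodness depends only on the descendant subtree of $v$.

Suppose that a given non-root vertex is good with positive probability. Both (a) and (b) imply $\mathbb EX>1$, so the generation sizes tend to infinity almost surely on non-extinction. Given the tree up to generation $n\ge1$, the vertices of that generation are good independently, with a fixed positive probability. Hence almost every infinite realization contains a good vertex. The process from the root reaches that vertex with positive probability, and so survives globally.

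It remains to show that goodness has positive probability for some $\lambda<1.725$.

*Case (a).* Put $\varepsilon=\mathbb P(X\le1)$. Let $T'$ be a Galton–Watson tree with root $v_0$ whose offspring law is that of $X$ conditioned on $X\ge2$. Attach a parent $o$ to $v_0$, and close vertices as in Proposition 7.

In the original tree, condition a non-root vertex $v$ to have at least two children. Consider the component of $v$ in the set formed by $v$ and those of its descendants that have at least two children. This component, together with the degrees of its vertices, has the same law as the open component of $v_0$ in $T'$ with its degrees in $T'$.

Apply Proposition 7 to each realization of $T'$. It shows that $v$ is good with positive probability whenever $\lambda(1-7\varepsilon)>\lambda_0$. Since
$$\frac{\lambda_0}{1-7/5000}<1.7244,$$
we may take $\lambda=1.7244$.

*Case (b).* We use the standard first-infection comparison, as in [5] and [7, Proposition 4.4]. Keep only the infections sent from a parent to a child during the parent's first infected period. A vertex with $X$ children infects each of them in this way with probability $\lambda/(X+1+\lambda)$.

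Averaged over the tree, the vertices so infected form a Galton–Watson process with mean
$$\mathbb E\,\frac{\lambda X}{X+1+\lambda}.$$
By (b) and bounded convergence, this mean exceeds 1 for some $\lambda<1.725$. At that value, goodness has positive probability.

*Poisson laws.* If $X$ is Poisson with mean $\mu$, then
$$\mathbb E\frac1{X+2}=\frac{\mu-1+e^{-\mu}}{\mu^2},\qquad \mathbb E\frac1{X+3}=\frac{\mu^2-2\mu+2-2e^{-\mu}}{\mu^3}.$$
At $\mu=4.5$ these are less than $0.1734$ and $0.1452$. By convexity,
$$\mathbb E\frac1{X+2.725}\le0.275\cdot0.1734+0.725\cdot0.1452<0.153 .$$
So the expectation in (b) exceeds $1.725\,(1-2.725\cdot0.153)>1$. It is increasing in $\mu$, which completes the proof. ∎
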